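\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf k}
\newcommand{\RR}{\mathbb R}
\newcommand{\Hom}{\operatorname{Hom}}
\def\ge{\geqslant}
\def\le{\leqslant}

\theoremstyle{plain}
\newtheorem*{thmain}{Theorem 1.3}
\newtheorem*{thcrit}{Theorem 1.5}
\newtheorem*{prmin}{Proposition 1.7}
\newtheorem*{lesign}{Lemma 1.9}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Sign changes and Deligne-Lusztig varieties]
{Sign changes and the affineness of Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C33, 20F55}

\begin{document}

\begin{abstract}
We give a short proof of He's theorem that $X(w)$ is affine whenever $w$ is
shortest in its twisted conjugacy class. By counting sign changes along
cycles of roots, we show that every such $w$ satisfies the affineness
criterion of Deligne and Lusztig. The argument is the same for all groups and
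needs no structure theory of conjugacy classes.
\end{abstract}
\maketitle

\subsection*{1.1 Notations}
Throughout, $G$ is a connected reductive group over
$\kk=\overline{\mathbb F}_p$ and $F$ is an endomorphism of $G$. We assume
that, for some $d\ge 1$ and some real number $q>1$, the map $F^d$ is the
Frobenius map of an $\mathbb F_{q^d}$-structure on $G$. The Suzuki and Ree
groups are thus included.

Choose a maximal torus and a Borel subgroup $T\subset B$, both stable under
$F$, and write $U$ for the unipotent radical of $B$. Put
$X=\Hom(T,\mathbb G_m)$ and $V=X\otimes\RR$. Elements of $X$ are also viewed
as characters of $B$. The positive roots are the roots of $T$ in $U$. The Weyl
group $W=N(T)/T$ acts on $X$ by $(x\mu)(t)=\mu(\dot x^{-1}t\dot x)$, where
$\dot x\in N(T)$ lifts $x$. The length $l(x)$ is the number of roots
$\alpha>0$ with $x\alpha<0$.

Define $F^*\in GL(V)$ by $F^*\mu=\mu\circ F$ for $\mu\in X$. As $T$ splits
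over a finite field, $(F^*)^n=q^n$ for some $n\ge 1$. Hence
\[
F^*=q\,\delta^{-1}
\]
with $\delta\in GL(V)$ of finite order. The automorphism of $W$ induced by $F$
is $x\mapsto\delta(x):=\delta x\delta^{-1}$. The \emph{$\delta$-conjugates} of
$w\in W$ are the elements $xw\delta(x)^{-1}$ with $x\in W$.

Fix an inner product $(\,,)$ on $V$ invariant under the finite group
$W\langle\delta\rangle$, and let $R$ be the set of unit vectors
$\alpha/\|\alpha\|$, where $\alpha$ is a root. Since $F$ permutes the root
subgroups and preserves $B$, the map $\delta$ takes each positive root to a
positive multiple of a positive root. So $\delta$ permutes $R$ and preserves
signs. In particular it preserves the chamber
\[
C=\{\mu\in V;\ (\alpha,\mu)>0\text{ for all roots }\alpha>0\}.
\]
We call $\mu\in V$ \emph{regular} if it is orthogonal to no root. In that case
$y\mu\in C$ for some $y\in W$.

\subsection*{1.2}
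Deligne and Lusztig \cite[1.4]{DL} attach to each $w\in W$ the variety
\[
X(w)=\{gB\in G/B;\ g^{-1}F(g)\in B\dot wB\}.
\]
They showed that it is affine if $q$ is at least the Coxeter number
\cite[Theorem 9.7]{DL}, and Haastert \cite{Ha} showed that it is always
quasi-affine. Our purpose is to reprove the following theorem of He
\cite[Theorem 1.3]{He}, which puts no restriction on $q$.

\begin{thmain}
If $w\in W$ satisfies $l(w)\le l(xw\delta(x)^{-1})$ for all $x\in W$, then
the variety $X(w)$ is affine.
\end{thmain}

\begin{rmk}
For Coxeter elements this goes back to Lusztig \cite[Corollary 2.8]{L}. Orlik
and Rapoport conjectured the general statement and proved it for split
classical groups \cite[\S 5]{OR}, by verifying a criterion of Deligne and
Lusztig for suitable representatives. He carried out such a verification in
all types, with computer help for the exceptional groups. Bonnaf\'e and
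Rouquier \cite{BR} found a second proof through the braid monoid, and the work
of He and Nie \cite{HN} later made that proof case-free. We return to the
criterion used in \cite{OR} and \cite{He}, and deduce it for $w$ itself
directly from the definition of minimality. The proofs are compared in 1.12.
\end{rmk}

\subsection*{1.4 The criterion of Deligne and Lusztig}
Given $w\in W$, consider two conditions on a vector $\mu\in V$:

\smallskip
(a) $(\alpha,\mu)>0$ for every root $\alpha>0$ such that $w\alpha<0$;

(b) $F^*\mu-w\mu\in C$.
\smallskip

The only geometric input is the following result \cite[9.6--9.7]{DL}.

\begin{thcrit}
Let $w$ be any element of $W$. If some $\mu\in V$ satisfies {\rm (a)} and
{\rm (b)}, then $X(w)$ is affine.
\end{thcrit}

Since signs will matter below, we recall why this holds in our conventions.

\begin{proof}
The conditions define an open cone in $V$, so we may assume that $\mu\in X$.
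Put $\lambda=F^*\mu-w\mu$. The formula $f(u\dot wb)=\mu(b)$, for $u\in U$ and
$b\in B$, defines an invertible regular function on $B\dot wB$, and
\[
f(b_1zb_2)=(w\mu)(b_1)\,f(z)\,\mu(b_2)\qquad (b_1,b_2\in B).\tag{1}
\]

Let $Z$ be the closure of $B\dot wB$ in $G$. We use the standard facts on
Schubert varieties, pulled back to $G$. The variety $Z$ is normal \cite{RR}.
The complement of $B\dot wB$ in $Z$ is the union of the prime divisors
$Z_\alpha=\overline{B\dot w\dot s_\alpha B}$, where $\alpha>0$ and
$l(ws_\alpha)=l(w)-1$. The order of $f$ along $Z_\alpha$ is
$\langle\mu,\alpha^\vee\rangle=2(\alpha,\mu)/(\alpha,\alpha)$ (Chevalley's
formula \cite{Ch}; see also \cite{De}).

Each of these roots $\alpha$ has $w\alpha<0$, so by (a) all the orders are
positive. Therefore $f$ extends to a regular function on $Z$ that satisfies
(1) and vanishes exactly on the complement of $B\dot wB$.

Let $Y=\{gB;\ g^{-1}F(g)\in Z\}$, a closed subvariety of $G/B$. On its inverse
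image in $G$ define $\varphi(g)=f(g^{-1}F(g))$. By (1),
\[
\varphi(gb)=\lambda(b)\varphi(g)\qquad(b\in B).
\]
Functions with this transformation rule are the local sections of a line
bundle $\mathcal L$ on $G/B$, which is ample because $\lambda\in C$. Thus
$X(w)$ is the non-vanishing locus of a section of the ample line bundle
$\mathcal L|_Y$ on the projective variety $Y$. Hence it is affine.
\end{proof}

\subsection*{1.6 Reduction to a statement on roots}
Condition (b) alone can always be met. Indeed, the product $\sigma=\delta w$
in $GL(V)$ has finite order and $q>1$, so
\[
F^*-w=\delta^{-1}\circ(q-\sigma)
\]
is invertible. The solutions of (b) therefore form a nonempty open subset of
$V$, and this subset contains a regular vector. By Theorem 1.5, Theorem 1.3 now
follows from the next proposition.

\begin{prmin}
Suppose that $w$ has minimal length among its $\delta$-conjugates. Then every
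regular $\mu\in V$ that satisfies {\rm (b)} also satisfies {\rm (a)}.
\end{prmin}

\subsection*{1.8 Counting sign changes}
We need a discrete form of Rolle's theorem. For this, $R$ can be any finite set
and $\sigma$ any permutation of it. For a function $a:R\to\RR-\{0\}$, put
\[
D(a)=\{\alpha\in R;\ a(\alpha)>0>a(\sigma\alpha)\}.
\]

\begin{lesign}
Let $q>0$, and let $a,b:R\to\RR-\{0\}$ satisfy
$b(\alpha)=q\,a(\alpha)-a(\sigma^{-1}\alpha)$ for all $\alpha\in R$. Then
\[
\#D(a)\le\#\{\alpha\in D(b);\ a(\alpha)>0\}.
\]
\end{lesign}

\begin{proof}
Call a sequence $\alpha,\sigma\alpha,\dots,\sigma^k\alpha$ ($k\ge0$) a
\emph{run} if $a$ is positive on all its terms and negative on both
$\sigma^{-1}\alpha$ and $\sigma^{k+1}\alpha$. Distinct runs are disjoint. As
the orbits of $\sigma$ are finite, each element of $D(a)$ is the last term of a
run, so there are exactly $\#D(a)$ runs. For a run as above,
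\[
b(\alpha)=q\,a(\alpha)-a(\sigma^{-1}\alpha)>0,\qquad
b(\sigma^{k+1}\alpha)=q\,a(\sigma^{k+1}\alpha)-a(\sigma^k\alpha)<0.
\]
Hence $b(\sigma^j\alpha)>0>b(\sigma^{j+1}\alpha)$ for some $j$ with
$0\le j\le k$. So every run contains an element of $D(b)$, and $a$ is positive
on that element.
\end{proof}

\subsection*{1.10 Proof of Proposition 1.7}
Let $R$ be as in 1.1 and $\sigma=\delta w$. Since $\delta$ preserves $C$,
condition (b) says that $q\mu-\sigma\mu\in C$. For $\alpha\in R$ put
\[
a(\alpha)=(\alpha,\mu),\qquad
b(\alpha)=(\alpha,\,q\mu-\sigma\mu)=q\,a(\alpha)-a(\sigma^{-1}\alpha).
\]
Neither function takes the value $0$. The sign of $b(\alpha)$ is the sign of
$\alpha$, and $\delta$ preserves signs. Hence
\[
D(b)=\{\alpha\in R;\ \alpha>0,\ w\alpha<0\},\qquad \#D(b)=l(w).
\]

Choose $y\in W$ with $y\mu\in C$, write $y=\delta(x)$ with $x\in W$, and set
$w'=xw\delta(x)^{-1}$. Then $y\delta=\delta x$, so $y\sigma=\delta w'y$. The
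sign of $a(\alpha)=(y\alpha,y\mu)$ is the sign of $y\alpha$. Hence
$\alpha\in D(a)$ if and only if $y\alpha>0$ and $w'y\alpha<0$. It follows that
$\#D(a)=l(w')$.

The minimality of $w$ and Lemma 1.9 now give
\[
l(w)\le l(w')=\#D(a)\le\#\{\alpha\in D(b);\ a(\alpha)>0\}\le\#D(b)=l(w).
\]
So equality holds throughout, and $a$ is positive on all of $D(b)$. This is
condition (a). Proposition 1.7 and Theorem 1.3 are proved. \qed

\subsection*{1.11 An example}
Let $G$ be split of type $G_2$, let $q=2$, and let $w$ be a Coxeter element.
This is one of the cases that need separate treatment in \cite[1.14]{He}.
Identify $V$ with $\mathbb C$ so that $w$ is multiplication by $e^{i\pi/3}$ and
$C$ is the sector $0<\arg\mu<\pi/6$. Since
$2-e^{i\pi/3}=\sqrt3\,e^{-i\pi/6}$, condition (b) reads
$\pi/6<\arg\mu<\pi/3$. Condition (a) reads $0<\arg\mu<5\pi/6$. Thus (b) implies
(a), although no solution lies in $C$.

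\subsection*{1.12 Comparison with earlier proofs}
The proofs in \cite{He} and \cite{BR} both reduce to cuspidal classes and then
replace $w$ by a special representative. For this they need the invariance of
affineness under cyclic shifts, and the theorem that any two minimal length
elements of a cuspidal class are related by cyclic shifts. In \cite{He}, the
inequalities (a) and (b) are then solved class by class. In \cite{BR}, one
proves an affineness criterion in the braid monoid and applies it to a good
element in the sense of Geck and Michel \cite{GM}, whose existence is a further
theorem. Both theorems on conjugacy classes have uniform proofs in \cite{HN},
based on a gradient flow, a length formula and an induction over parabolic
subgroups. The argument in 1.6--1.10 uses none of these steps.

Two ideas in that argument have clear antecedents. He and Nie
\cite[\S 1]{HN} read the lengths of the conjugates of $\sigma$ from the
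chambers of $V$, and move a point so that this length does not increase. They
use the downward gradient flow of $v\mapsto\|\sigma v-v\|^2$. Here the motion
is a single application of $(q-\sigma)^{-1}$. Lemma 1.9 is a cyclic version of
the classical fact behind Descartes' rule of signs, that multiplying a real
polynomial in $t$ by $q-t$, with $q>0$, cannot reduce the number of sign changes
of its coefficients (see \cite[Part Five, Chapter 1]{PS}). What appears to be
new is the observation that minimality of $w$ forces equality in this count,
and that equality yields the criterion of Deligne and Lusztig.

\end{document}
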